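\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{rema}{Remark}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}

\def\eps{\varepsilon}
\def\E{{\mathbb{E}}}
\def\P{{\mathbb{P}}}
\def\F{{\cal F}}
\def\XX{{\cal X}}

\title{A short proof of convergence in the $p$-contest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $p$-contest is a system of $N\ge 3$ points in $[0,1]$ in which, at every step, the point farthest from $p$ times the mean gives way to a fresh sample from a distribution $\zeta$. Kennerberg and Volkov proved that if $p<1$ and $\zeta$ is uniform, then the $N-1$ retained points converge to zero a.s. Their proof rests on a supermartingale inequality whose verification is long and partly computer-assisted.

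We observe that the removal rule minimizes an explicit quadratic form, which is therefore non-increasing along every trajectory. This gives a proof of their theorem in less than a page, valid for every $\zeta$ with full support.

The same form yields short proofs of their results for $p>1$. It also extends their theorem on a.s.\ convergence to one from $N=3$ to all $N$.
\end{abstract}

\section{Introduction}
This paper gives a new proof of the main result of Kennerberg and Volkov~\cite{KVp} on the {\em $p$-contest}. The process is a repeated, randomized form of the beauty contest of Keynes~\cite[Ch.~12]{keynes} and Moulin~\cite[p.~72]{moulin}, a game in which each player tries to guess $p$ times the average of all the guesses. It was proposed by Grinfeld, Knight and Wade~\cite{gkw}, whose simulations suggested that the points gather at $0$ when $p<1$ and at $1$ when $p>1$.

The case $p=1$ was treated by Grinfeld, Volkov and Wade~\cite{GVW}, and further in~\cite{KV,CV}. All three papers use the fact that the moment of inertia of the retained points never increases. For $p\ne1$ this is false. To handle $p<1$, the authors of~\cite{KVp} add a multiple of the squared mean to the moment of inertia, and prove that the sum is a supermartingale for an auxiliary process on $[0,\infty)$ with uniform replacements. This takes five cases and an appendix of polynomial inequalities, eight of which are checked by computer.

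Our observation is that, with a different multiple, the sum is monotone along every trajectory, for an algebraic reason that has nothing to do with $\zeta$ (Lemma~\ref{lemh}). For $p=1$ this identity is due to~\cite[Lemma~2.1]{GVW}; see also~\cite[Lemma~1]{KV} and~\cite[Lemma~1]{CV}. Once it is available for $p<1$, we can follow the plan of~\cite[Lemmas~2.3 and~2.4]{GVW}: a well-placed new point lowers the function by a definite amount, and the total decrease is bounded. The complete proof is in Section~\ref{secless}. Sections~\ref{secgreater} and~\ref{secnotzero}, which it does not need, apply the same identity to $p>1$. No result of the papers above is assumed.

We now define the model, in the notation of~\cite{KVp}. Fix $N\ge3$ and $p>0$. For an unordered $N$-tuple $\XX=\{x_1,\dots,x_N\}$ let $\mu_N(\XX)=(x_1+\dots+x_N)/N$. The {\em core} $\XX'$ is what remains after deleting a point farthest from $p\mu_N(\XX)$. The deleted point is a left-most or a right-most one, and a tie between the two is decided by a fair coin. Starting from any $\XX(0)$ with points in $[0,1]$, possibly random, put
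$$
\XX(t+1)=\XX'(t)\cup\{\zeta_{t+1}\},\qquad t=0,1,2,\dots,
$$
where $\zeta_1,\zeta_2,\dots$ are independent copies of a $[0,1]$-valued random variable $\zeta$. Let $\F_t$ be the history up to and including the choice of $\XX'(t)$; the point $\zeta_{t+1}$ is independent of $\F_t$. The points of the core $\XX'(t)$ are denoted by $x_{(1)}(t)\le\dots\le x_{(N-1)}(t)$, and $\XX'(t)\to a$ means that each of them tends to $a$.

As in~\cite{KVp}, we always assume that $\zeta$ has {\em full support}: it charges every non-empty open subinterval of $[0,1]$. The function
$$
f(\ell)=\inf_{0\le a\le 1-\ell}\P(a<\zeta<a+\ell),\qquad 0\le\ell\le1,
$$
is non-decreasing. It is positive for $\ell>0$, because for an integer $n>2/\ell$ each interval in the infimum contains one of the $n$ intervals $\left(\frac{i-1}n,\frac in\right)$. For uniform $\zeta$ we have $f(\ell)=\ell$.

\section{The case $p<1$}\label{secless}
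For $y=\{y_1,\dots,y_{N-1}\}$ define
$$
h(y)=\Big(1-\frac pN\Big)\sum_{i=1}^{N-1}y_i^2-\frac pN\Big(\sum_{i=1}^{N-1}y_i\Big)^2,
\qquad H(t)=h(\XX'(t)).
$$
We begin with an identity that holds for every $p>0$.

\begin{lemma}\label{lemh}
Let $m=p\mu_N(\XX(t+1))$. Then
$$
H(t)-H(t+1)=\max_{x\in\XX(t+1)}(x-m)^2-(\zeta_{t+1}-m)^2\ \ge\ 0.
$$
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_N$ be the points of $\XX(t+1)$ and let $S$ be their sum, so that $m=pS/N$. If $x_j$ is deleted, the value of $h$ on the remaining points is
$$
\Big(1-\frac pN\Big)\Big(\sum_{i=1}^N x_i^2-x_j^2\Big)-\frac pN(S-x_j)^2=C-(x_j-m)^2,
$$
where $C$ does not depend on $j$. Deleting $\zeta_{t+1}$ leaves $\XX'(t)$, and deleting the point farthest from $m$ leaves $\XX'(t+1)$. Subtract the two values.
\end{proof}

The next statement, for $\zeta\sim U[0,1]$, is Theorem~1 of~\cite{KVp}.

\begin{thm}\label{thmless}
If $0<p<1$, then $\XX'(t)\to0$ a.s.
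\end{thm}
\begin{proof}
Put $b=x_{(N-1)}(t)$ and $d_t=(1-p)b/2$. Suppose that $pb<\zeta_{t+1}<pb+d_t$. Then no point of $\XX(t+1)$ exceeds $b$, so $m\le pb<\zeta_{t+1}<b-d_t$, and Lemma~\ref{lemh} gives
$$
H(t)-H(t+1)\ge(b-m)^2-(\zeta_{t+1}-m)^2\ge(b-\zeta_{t+1})^2\ge d_t^2.
$$
For all other values of $\zeta_{t+1}$ the left-hand side is non-negative. Hence
\begin{align}\label{eqdrift}
\E\left[H(t)-H(t+1)\mid\F_t\right]\ge d_t^2f(d_t).
\end{align}
Take expectations and sum over $t$. The left-hand side telescopes, and $h$ is bounded on $[0,1]^{N-1}$, so $\E\sum_t d_t^2f(d_t)<\infty$. Thus $d_t^2f(d_t)\to0$ a.s. Since $f$ is non-decreasing and positive away from zero, $d_t\to0$ a.s., that is, $x_{(N-1)}(t)\to0$ a.s.
\end{proof}

\begin{rema}
The function $h$ has a mechanical meaning. Give each point unit mass, and pin an extra mass $N(1-p)/p$ at the origin. The centre of mass of the enlarged system is exactly $p\mu_N$. So the $p$-contest follows the rule for $p=1$, with one additional particle that is never removed. The moment of inertia of the core together with that particle is
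$$
\frac N{N-p}\,h(y)=\sum_{i=1}^{N-1}(y_i-\bar y)^2+\frac{N(N-1)(1-p)}{N-p}\,\bar y^{\,2},
$$
where $\bar y$ is the mean of the $y_i$. The supermartingale of~\cite{KVp} has the same shape, with the coefficient $(N-1)^2(1-p)/(N-2)$ in front of $\bar y^{\,2}$. The device of sampling just to the right of $pb$ appears in~\cite[Proposition~1(a)]{KVp}.
\end{rema}

\section{The case $p>1$}\label{secgreater}
From now on $p>1$. Let $k$ be the largest integer in $\{1,\dots,N-1\}$ such that
\begin{align}\label{eqk}
2p(N-k+1)>N;
\end{align}
note that $k=1$ satisfies this inequality. The following is Theorem~2 of~\cite{KVp}, where the role of condition~\eqref{eqk} was discovered.

\begin{thm}\label{thmgreater}
\begin{itemize}
\item[(a)] Almost surely, either $\XX'(t)\to0$ or $\XX'(t)\to1$.
\item[(b)] If $x_{(1)}(0)\ge1/p$, then $\XX'(t)\to1$ a.s.
\item[(c)] If $x_{(k)}(0)>0$, then $\XX'(t)\to1$ with positive probability.
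\end{itemize}
\end{thm}

The form $h$ now takes negative values, and the idea of the proof is that the sign of $H$ decides between the two limits.

\begin{lemma}\label{lemsign}
Almost surely, $\XX'(t)\to1$ if $H(t)<0$ for some $t$, and $\XX'(t)\to0$ otherwise.
\end{lemma}
\begin{proof}
For $y\in[0,1]^{N-1}$ and $z\in[0,1]$ let $m=p\mu_N(y\cup\{z\})$ and
$$
g(y,z)=\max_{x\in y\cup\{z\}}(x-m)^2-(z-m)^2\ge0,\qquad G(y)=\E\, g(y,\zeta).
$$
Both functions are continuous. By Lemma~\ref{lemh} and the boundedness of $h$, we have $\E\sum_tG(\XX'(t))<\infty$. Hence a.s.\ every accumulation point $y$ of the core satisfies $G(y)=0$. By full support, $g(y,z)=0$ for all $z\in[0,1]$.

For such a $y$, consider $m-z$ as a function of $z$; it is non-negative at $z=0$. If it vanishes at some $z\in[0,1]$, then $g(y,z)=0$ forces every $y_i$ to equal $z$. In that case $z=m=pz$, so $y=(0,\dots,0)$. If it does not vanish, then $m>1$ at $z=1$, and $g(y,1)=0$ forces $y=(1,\dots,1)$.

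The values of $h$ at these two points are $0$ and $(N-1)(1-p)<0$. As $H(t)$ is non-increasing, only one of them can be an accumulation point, and it is the second exactly when $H(t)$ becomes negative.
\end{proof}

\begin{claim}\label{claimneg}
If $x_{(1)}(t)\ge1/p$, then $H(t)<0$.
\end{claim}
\begin{proof}
We have $Nh(y)=\sum_i y_i\big[(N-2p)y_i-p\sum_{j\ne i}y_j\big]$. When all the $y_i$ lie in $[1/p,1]$, each square bracket is at most $\max\{N-2p,0\}-(N-2)<0$.
\end{proof}

Next we locate new points that lower $H$. Write $q=2p/N$, and fix $\Delta>0$ so small that $1+2\Delta\le p$ and $q(N-k+1)\ge1+3\Delta$. Define
$$
u(t)=\min\{x_{(k)}(t),1/p\},\qquad
J(t)=\big((1+\Delta)u(t),\,(1+2\Delta)u(t)\big]\subset[0,1].
$$

\begin{lemma}\label{lemdrop}
\begin{itemize}
\item[(i)] If $\zeta_{t+1}\ge u(t)$, then $u(t+1)\ge u(t)$.
\item[(ii)] If $H(t)\ge0$ and $\zeta_{t+1}\in J(t)$, then $H(t+1)\le H(t)-\Delta^2u(t)^2$.
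\end{itemize}
\end{lemma}
\begin{proof}
Write $u=u(t)$, $a=x_{(1)}(t)$ and $z=\zeta_{t+1}$. In both parts $z\ge u$, so at most $k-1$ points of $\XX(t+1)$ are smaller than $u$. The same is then true of its core, which proves~(i).

In (ii) we have $a\le u$ by Claim~\ref{claimneg}. With $m$ as in Lemma~\ref{lemh},
$$
2m-a-u\ge q\big[(k-1)a+(N-k+1)u\big]-a-u\ge3\Delta u.
$$
Indeed, the middle expression is affine in $a\in[0,u]$; it is at least $3\Delta u$ at $a=0$, and equals $(2p-2)u\ge4\Delta u$ at $a=u$. Therefore $2m-a-z\ge\Delta u$. Also $z-a\ge\Delta u$, so by Lemma~\ref{lemh}
\[
H(t)-H(t+1)\ge(a-m)^2-(z-m)^2=(z-a)(2m-a-z)\ge\Delta^2u^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmgreater}]
Parts (a) and (b) follow from Lemma~\ref{lemsign} and Claim~\ref{claimneg}. For (c), condition on $\F_0$ and choose a positive integer $n>H(0)/(\Delta u(0))^2$. By Lemma~\ref{lemdrop}(i), with probability at least $f(\Delta u(0))^n>0$ we have $\zeta_{t+1}\in J(t)$ for all $t<n$. On this event $H(n)<0$ by Lemma~\ref{lemdrop}(ii), and Lemma~\ref{lemsign} applies.
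\end{proof}

\section{Non-convergence to zero for $p>1$ and all $N$}\label{secnotzero}
We keep the notation of the previous section.

\begin{thm}\label{thmnotzero}
Let $p>1$ and $N\ge3$. Suppose that, on some interval $[0,\eps]$, the law of $\zeta$ has a non-decreasing density. If $x_{(k)}(0)>0$, then $\XX'(t)\to1$ a.s.
\end{thm}

\begin{rema}
The case $N=3$ is Theorem~3 of~\cite{KVp}, where larger $N$ is left open. For $N=3$ we have $k=2$, so the condition on the initial core only excludes $\{0,0\}$. This exclusion is not stated in~\cite{KVp}, but it is necessary when $p<3/2$, since that core then never moves. When $p\ge N/2$ the condition can be dropped: here $k=N-1$, and a core located at zero accepts a positive new point with probability at least $1/2$.
\end{rema}

Call a time $t$ a {\em trial} if $\zeta_{t+1}\le(1+2\Delta)u(t)$, and call the trial {\em successful} if $\zeta_{t+1}\in J(t)$. The core cannot reach zero without infinitely many trials, while a run of successes of a fixed length makes $H$ negative, however small the core is. A similar passage to a subsequence of times is used in~\cite[Lemma~2.5]{GVW}.

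\begin{lemma}\label{lemrun}
Let $n>N+N^3p^2/\Delta^2$. If $n$ consecutive trials $t_1<\dots<t_n$ are all successful, then $H(t_n+1)<0$.
\end{lemma}
\begin{proof}
Since $J(t_1)$ is non-empty, $u(t_1)>0$. We have $\zeta_{t+1}\ge u(t)$ for $t_1\le t\le t_n$, so $u$ is non-decreasing on $[t_1,t_n+1]$ by Lemma~\ref{lemdrop}(i). We first find a time $s\in(t_1,t_N+1]$ with
\begin{align}\label{eqscale}
x_{(N-1)}(s)\le Np\,u(s).
\end{align}
If $k=N-1$, any $s$ will do. So let $k<N-1$; then $q(N-k)\le1$ by the maximality of $k$.

Suppose that a left-most point is deleted from $\XX(s)$ for some $s$ in this range, and put $b=x_{(N-1)}(s)$. Then $b\le2p\mu_N(\XX(s))$, and hence
$$
b\le q\big[(k+1)x_{(k)}(s)+(N-k-1)b\big]\le qNx_{(k)}(s)+(1-q)b.
$$
Thus $b\le Nx_{(k)}(s)$, which together with $b\le1$ gives~\eqref{eqscale}.

Otherwise a right-most point is deleted at every time in the range. Then $u$ cannot increase there, so it is constant. Moreover, the core at time $s=t_N+1$ consists of the $N-1$ smallest points among those of $\XX'(t_1)$ and $\zeta_{t_1+1},\dots,\zeta_s$. The $N$ successful trials supply $N$ points not exceeding $(1+2\Delta)u(s)\le p\,u(s)$, so~\eqref{eqscale} holds again.

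Since $h(y)\le\sum_iy_i^2$, it follows from~\eqref{eqscale} that $H(s)\le N^3p^2u(s)^2$. By Lemma~\ref{lemdrop}(ii), each of the last $n-N$ trials lowers $H$ by at least $\Delta^2u(s)^2$, unless $H$ is already negative. The choice of $n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmnotzero}]
As $\P(\zeta=0)=0$, a.s.\ $u(t)>0$ for all $t$. There is a constant $\delta>0$ such that
\begin{align}\label{eqsuccess}
\P\left(\zeta_{t+1}\in J(t)\mid\F_t\right)\ge\delta\,\P\left(\zeta_{t+1}\le(1+2\Delta)u(t)\mid\F_t\right).
\end{align}
Indeed, if $(1+2\Delta)u(t)\le\eps$, the monotonicity of the density gives this with $\Delta/(1+2\Delta)$ in place of $\delta$. If not, the left-hand side is at least $f(\Delta\eps/(1+2\Delta))$.

Say that the $i$-th trial {\em fails} if it takes place and is not successful. Summing~\eqref{eqsuccess} over the possible times of this trial, we see that it fails with conditional probability at most $1-\delta$, given which of the earlier trials have failed. So each block of $n$ consecutive indices is free of failures with conditional probability at least $\delta^n$, and a.s.\ some block is.

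Consequently, if there are infinitely many trials, then a.s.\ $H$ becomes negative by Lemma~\ref{lemrun}, and $\XX'(t)\to1$ by Lemma~\ref{lemsign}. If there are finitely many, then $u(t)$ is positive and eventually non-decreasing by Lemma~\ref{lemdrop}(i). In that case $\XX'(t)\not\to0$, so $\XX'(t)\to1$ a.s.\ by Theorem~\ref{thmgreater}(a).
\end{proof}

\end{document}
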